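# Direct state measurements with optimal precision under unknown state-preparation-and-measurement errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct state measurement (DSM) reads the elements of a quantum state from the interference signal of a qubit probe. Under state-preparation-and-measurement (SPAM) errors, however, the accuracy of its usual configurations saturates. Here, we give a configuration in which the probe controls random phase masks and shifts. All errors of the probe preparation, probe readout and postselection then reduce to one complex factor, which cancels in a ratio. These errors may be unknown and may change in every shot, and no trusted reference state is needed. For a state of rank $r$ in dimension $d$, the mean trace distance after $N$ shots is $O\big(r\sqrt{\eta d/N}/f_*\big)$, where $\eta$ and $f_*$ bound the detection efficiency and the mean signal strength. We prove a matching lower bound for adaptive single-copy protocols that know the noise, and show that the usual configurations need order $d$ times more copies even without noise. For pure states, isotropic preparation noise is also removed at the optimal cost.

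## I. INTRODUCTION

Quantum state tomography (QST) turns measurements on many copies of a system into a description of its state [1]. Its cost with ideal devices is now known. If copies are measured one at a time, $\Theta(dr^2/\epsilon^2)$ of them are sufficient [2] and necessary, even with adaptivity [3,4], to learn a state of rank $r$ in dimension $d$ to trace distance $\epsilon$.

Real devices suffer from state-preparation-and-measurement (SPAM) errors, which more data do not remove. In particular, unitary control of the system alone cannot tell a depolarized state from a depolarizing detector [5].

Direct state measurement (DSM) [6] obtains each amplitude or matrix element from a probe coupled to the system. It has been extended to strong coupling [7], scan-free detection [8] and fan-out circuits [9], although its statistical efficiency has been questioned [10]. In the quantum controlled framework [11], the coupling is
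$$U=U_0\otimes|0\rangle\langle0|+U_1\otimes|1\rangle\langle1|. \tag{1}$$
Tuan, Nguyen and Ho [12] studied two such configurations, C1 and C2, under SPAM errors. They found numerically that the mean trace distance saturates as the number of copies grows. They left open how to eliminate the errors, and how DSM compares with conventional QST under noise.

Several partial answers have appeared. Wang [13] estimated many matrix elements at once with classical shadows and ideal measurements. Robust shadow estimation [14] tolerates an unknown detector, but assumes stationary noise and an accurately prepared reference state. Repeating its calibration follows slow drift [15], and benchmarking sequences can calibrate the noise of the randomizing gates [16]. An independent ancilla separates preparation errors from fixed readout errors [5,17]. Qin [18] gave error bounds under depolarizing SPAM noise, which retain a bias term when the estimator ignores the noise. Zambrano [19] allowed a drifting source with a known measurement.

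In this work, we introduce a third configuration, C3. It has no error floor under arbitrary drifting probe and detector errors, as long as the mean signal does not vanish. Its precision is optimal, up to a universal constant, jointly in the dimension, rank, loss and signal strength. To our knowledge, no earlier scheme, direct or conventional, has been shown to attain this rate with neither a trusted state nor a stationary detector. We also compare C3 with calibrated conventional QST for each fixed detector. All results are analytical.

The construction draws on known ideas: classical shadows [20], readout twirling [14,21], measuring the system after a Hadamard test [22], random phase masks [23], one-clean-qubit interferometry [24], and the use of an ancilla to separate errors [5,17]. Our upper bounds use the net argument of Ref. [2] and martingales as in Ref. [19]. Our lower bounds follow the Fisher-information approach of Refs. [4,25], in a correlation form similar to Ref. [26]. Detector-dependent lower bounds related to our Theorem 4(c) appear in Ref. [27].

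Section II defines the errors and the new configuration. Section III states its guarantees for pure and mixed states, Sec. IV gives the lower bounds, and Sec. V concludes. The proofs are in the appendices.

## II. DIRECT STATE MEASUREMENT WITH RANDOMIZED CONTROLLED INTERACTION

Let $d\ge2$ and $\omega=e^{2\pi i/d}$. The conjugate basis is $|c_k\rangle=d^{-1/2}\sum_n\omega^{nk}|n\rangle$, and the cyclic shift is $S|n\rangle=|n+1\rangle$. We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator norm. The trace distance is $D(\rho,\tilde\rho)=\frac12\|\rho-\tilde\rho\|_1$, and $\overline D$ is its mean over runs. The letters $C$ and $c$ denote positive universal constants.

### A. State-preparation and measurement errors

Each shot uses one copy of the prepared state $\rho$ and a probe in an unknown state $\xi$. The interaction (1) acts on $\rho\otimes\xi$. The detector is meant to measure the system in the basis $|c_k\rangle$ and the probe in the basis $|s\rangle=(|0\rangle+s|1\rangle)/\sqrt2$, with $s=\pm1$.

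In reality, the detector is an arbitrary unknown positive operator-valued measure (POVM) $\{E_x\}$ on the joint space. Its outcomes are $x=(k,s)$ and a no-click outcome $\varnothing$. This covers coherent errors, crosstalk, loss, and any setting-independent channel after the interaction.

Both $\xi$ and $\{E_x\}$ may change from shot to shot. They may depend on all earlier settings and outcomes, and on hidden classical variables. We assume that, given this history, the input is the product $\rho\otimes\xi$, and that $\xi$ and $\{E_x\}$ do not depend on the current setting. The interaction itself is trusted; Sec. III B quantifies departures from this assumption.

For each shot, define
$$B_x=\xi_{01}\langle1|E_x|0\rangle,\qquad q_x=\frac1d\sum_{j=0,1}\xi_{jj}\operatorname{Tr}\langle j|E_x|j\rangle,\qquad f=\frac2d\sum_{k,s}s\,\langle c_k|B_{k,s}|c_k\rangle. \tag{2}$$
Here $B_x$ is an operator on the system, and $q_x$ will be the probability of outcome $x$. The complex signal strength $f$ equals 1 for ideal devices. Writing $f_t$ for its value in shot $t$, we suppose that
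$$\sum_{x\ne\varnothing}q_x\le\eta\ \text{ in every shot},\qquad |\bar f|\ge f_*>0,\quad\text{where }\ \bar f=\frac1N\sum_{t=1}^Nf_t. \tag{3}$$
Necessarily $f_*\le\eta$ (App. B). The experimenter need not know either number. We set
$$N_{\rm eff}=Nf_*^2/\eta. \tag{4}$$

The postselection error of Ref. [12] is a special case. There the probe is ideal, and $|c_k\rangle$ becomes the unit vector $|c'_k\rangle\propto\sum_m(1+\kappa_m)\omega^{mk}|m\rangle$. Take $E_{k,s}=\eta|c'_k\rangle\langle c'_k|\otimes|s\rangle\langle s|$, with $\eta$ small enough that these sum to at most the identity. Then $f=\eta|\langle c_0|c'_0\rangle|^2$.

### B. Quantum controlled measurements with random masks

Configuration C1 couples the probe to $|n\rangle\langle n|$ and postselects on $|c_k\rangle$, while C2 exchanges these roles [12]. No data processing can protect them from general postselection errors. Indeed, for any diagonal unitary $\Phi$, the pair $(\Phi\rho\Phi^\dagger,\{\Phi|c_k\rangle\})$ gives the same statistics as $(\rho,\{|c_k\rangle\})$.

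In configuration C3, we take
$$U_j=S^{a_j}Z_j,\qquad Z_j=\operatorname{diag}(z_{j,0},\dots,z_{j,d-1}), \tag{5}$$
where $a_0,a_1$ are independent and uniform in $\mathbb Z_d$. The settings are drawn afresh for each shot, and a fair coin selects one of two kinds of shot.

In a *signal shot*, all $2d$ entries $z_{j,n}$ are independent uniform phases. On outcome $(k,s)$, we record
$$X=2sd\,U_0^\dagger|c_k\rangle\langle c_k|U_1,\qquad X_{nm}=2s\,\bar z_{0,n}z_{1,m}\,\omega^{k(n-m+a_0-a_1)}. \tag{6}$$

In a *reference shot*, $Z_1$ is drawn as before and $Z_0=\zeta Z_1$, with an independent uniform phase $\zeta$. The input is the same unknown state $\rho$. We record
$$Y=2s\,\bar\zeta\,\omega^{k(a_0-a_1)}. \tag{7}$$

A no-click outcome is recorded as zero. For every probe state and every detector, the means given the history are
$$\mathbb E X=f\rho,\qquad \mathbb E Y=f. \tag{8}$$
The derivation is in App. B. Thus the reconstruction is a ratio:
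$$\hat\rho_{nm}=\frac{\sum_{\text{signal shots}}X_{nm}}{\sum_{\text{reference shots}}Y}. \tag{9}$$
If the denominator is zero, we set $\hat\rho=I/d$. The method is direct, since each element is computed separately and nothing is inverted. Drift cancels because the noise cannot anticipate the coin, so both sums carry the same factor $\bar f$.

## III. ANALYTICAL RESULTS

### A. Results for pure states

Let $|\tilde\psi\rangle$ be a leading eigenvector of $(\hat\rho+\hat\rho^\dagger)/2$.

**Theorem 1.** *Assume Eq. (3). Suppose that the intended state $|\psi\rangle$ is the leading eigenvector of the prepared state $\rho$, with a gap $\Delta>0$ to the next eigenvalue. Then*
$$\overline D(\psi,\tilde\psi)\le\frac C\Delta\sqrt{\frac d{N_{\rm eff}}}. \tag{10}$$

The proof is in App. C. The theorem covers white noise, $\rho=v|\psi\rangle\langle\psi|+(1-v)I/d$, for which $\Delta=v$. It also covers a GHZ state after any Pauli channel that leaves a fidelity $F>1/2$. In that case $\rho$ is diagonal in the GHZ basis and $\Delta\ge2F-1$.

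In the preparation model of Ref. [12], $|\psi'\rangle\propto\sum_n(\psi_n+\delta_n)|n\rangle$. The real and imaginary parts of the $\delta_n$ are independent normal variables with mean zero and variance $\sigma^2$. If they are drawn anew for each copy, the result is exactly white noise, with
$$\frac1{1+2(d+1)\sigma^2}\le v\le\frac1{1+2d\sigma^2} \tag{11}$$
(App. A). Hence C3 converges to the intended state for every $\sigma$, without knowing $\sigma$ or the $\kappa_m$.

If one perturbation is instead frozen for the whole run, the data depend on $\psi$ only through $\psi'$, and no method can remove it. Theorem 1 then recovers $\psi'$, with $\Delta=1$.

### B. Results for mixed states

Let $\tilde\rho$ be a density matrix nearest to $\hat\rho$ in operator norm.

**Theorem 2.** *Assume Eq. (3). For every matrix $O$ with $\|O\|_2\le1$ and every $0<\epsilon\le1$,*
$$\Pr\big[\,|\operatorname{Tr}O(\hat\rho-\rho)|>\epsilon\,\big]\le8\exp\left(-\frac{N_{\rm eff}\,\epsilon^2}{2304}\right). \tag{12}$$
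*If $\rho$ has rank at most $r$, which need not be known, then*
$$\overline D(\rho,\tilde\rho)\le Cr\sqrt{\frac d{N_{\rm eff}}}. \tag{13}$$

The proof is in App. C. By Eq. (12), any $M$ matrix elements or pure-state fidelities are obtained to accuracy $\epsilon$, with failure probability $\delta$, once $N_{\rm eff}\ge2304\,\epsilon^{-2}\ln(8M/\delta)$. This is the dimension-free scaling of robust shadow estimation [14], without its reference state or its stationarity assumption.

Setting-dependent errors do not cancel, but their effect grows only logarithmically with $d$. Suppose that, for every setting, they change the outcome distribution by at most $\beta$ in total variation. Then $\mathbb E\operatorname{Tr}OX$ moves by at most $8\beta\ln(2d)$ for $\|O\|_2\le1$, and $\mathbb EY$ moves by at most $4\beta$ (App. C).

### C. Results for detectors far from their design

A badly misaligned detector may have $f=0$ and still be informative. If $\xi$ and $\{E_x\}$ are fixed, C3 can learn how to decode it. Let the detector have $n_{\rm o}$ outcomes with arbitrary labels, and define
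$$\gamma=\frac4{d^2}\sum_{x:\,q_x>0}\frac{\|B_x\|_2^2}{q_x}. \tag{14}$$
In the setting of Sec. II, the Cauchy–Schwarz inequality gives $\gamma\ge|f|^2/\eta$.

We take an even number $N$ of signal shots and proceed as follows.

1. In the first half, let $K_x$ be the average of $U_0U_1^\dagger$ over the shots with outcome $x$, or zero if there are none.
2. In the second half, let $\bar X$ be the average of $U_0^\dagger K_xU_1$.
3. Output a density matrix $\tilde\rho$ nearest to $\bar X/\operatorname{Tr}\bar X$ in trace norm, or $I/d$ if $\operatorname{Tr}\bar X=0$.

**Theorem 3.** *For every state $\rho$, and every fixed unknown probe and detector with $\gamma>0$,*
$$\overline D(\rho,\tilde\rho)\le34\sqrt{\frac{d^3}{\gamma N}}+\frac{64\,n_{\rm o}d^3}{\gamma N}. \tag{15}$$

The proof is in App. D.

## IV. LIMITS ON THE PRECISION OF TOMOGRAPHY UNDER NOISE

We now compare C3 with protocols that know the noise exactly. They detect each of $N$ copies once and keep only classical information between shots. They may choose their settings adaptively and use any estimator.

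**Theorem 4.**

*(a) Arbitrary interactions. Let $1\le r\le d/2$, $0<f_*\le\eta\le1$ and $0<v\le1$. Consider the detector*
$$E_{k,s}=f_*\,|c_k\rangle\langle c_k|\otimes|s\rangle\langle s|+(\eta-f_*)\frac I{2d}, \tag{16}$$
*which satisfies Eq. (3) with an ideal probe. A protocol receives copies of $v\rho_0+(1-v)I/d$ and may use any probe states and joint unitaries. Then, for some $\rho_0$ of rank at most $r$,*
$$\overline D(\rho_0,\tilde\rho)\ge\frac1{128}\left(4+\frac{3v}r\sqrt{\frac{N_{\rm eff}}d}\right)^{-1}. \tag{17}$$

*(b) Configurations C1 and C2. Let $1\le r\le d/2$ and $L=\ln(2ed^2)$. Fix either configuration, without noise, and allow any coupling strengths and probe bases. Then, for some $\rho$ of rank at most $r$,*
$$\overline D(\rho,\tilde\rho)\ge\frac1{128}\left(4+\sqrt L+\frac{19\sqrt N}{dr}\right)^{-1}. \tag{18}$$

*(c) Conventional QST. Let $\{F_k\}$ be any finite POVM on the system, and put $\gamma_F=d^{-1}\sum_k\operatorname{Tr}F_k^2/\operatorname{Tr}F_k$. A protocol may apply any system unitary before this detector. Then, for some $\rho$,*
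$$\overline D(\rho,\tilde\rho)\ge c\min\left\{1,\sqrt{\frac{d^3}{\gamma_FN}}\right\}. \tag{19}$$

The proof is in App. E.

Part (a) with $v=1$ matches Theorem 2. For $r>d/2$, we apply it with rank $\lfloor d/2\rfloor\ge r/3$. Therefore, in the worst case over states and over the errors allowed by Eq. (3), the number of copies needed for $\overline D\le\epsilon\le2^{-10}$ is
$$N=\Theta\left(\frac{\eta\,d\,r^2}{f_*^2\,\epsilon^2}\right), \tag{20}$$
and C3 attains it. Knowledge of the noise, stationarity and adaptivity together save at most a constant factor. Without noise, Eq. (20) reduces to the rate of Refs. [2,4].

Part (a) with $r=1$ matches Theorem 1. For Gaussian preparation noise drawn anew for each copy, Eq. (11) gives the optimal cost
$$N=\Theta\left(\frac{\eta\,d\,(1+2d\sigma^2)^2}{f_*^2\,\epsilon^2}\right). \tag{21}$$
For a fixed perturbation, Ref. [12] found that the quantum Fisher information falls by the factor $\|\psi+\delta\|^2$, whose mean is $1+2d\sigma^2$. When the perturbation fluctuates, the single-copy overhead is the square of this factor.

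Part (b) shows that C1 and C2 need $\Omega(d^2r^2/\epsilon^2)$ copies whenever $\epsilon\le[256(4+\sqrt L)]^{-1}$. At constant $f_*$, noisy C3 therefore needs order $d$ times fewer copies than noiseless C1 or C2.

Part (c) gives the comparison left open in Ref. [12], for general mixed states. With an ideal probe, as assumed there, $E_{k,s}=F_k\otimes|s\rangle\langle s|$. Then $B_{k,s}=sF_k/4$ and $q_{k,s}=\operatorname{Tr}F_k/2d$, so $\gamma=\gamma_F$. Once $N\ge n_{\rm o}^2d^3/\gamma$, Eq. (15) is within a universal constant of Eq. (19). Thus, for every detector, uncalibrated C3 is then as precise, up to that constant, as the best calibrated conventional QST with the same detector.

## V. CONCLUSION

Randomizing both arms of the controlled interaction removes the error floor of direct state measurement. Probe and detector errors cancel even when they drift, and preparation noise is removed whenever the intended state remains the leading eigenvector. The resulting precision matches lower bounds for calibrated adaptive protocols.

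The scheme still requires accurate masks and a probe that is initially uncorrelated with the system. Each mask contains $d$ independent phases, which suits spatial light modulators but does not give short circuits on many qubits. We have not optimized the constants. It remains open whether shallow circuits can give the same guarantees, and whether Theorem 3 has an optimal low-rank version.

## APPENDIX A: GAUSSIAN STATE-PREPARATION NOISE

The distribution of $\delta$ is unitarily invariant. Hence $\rho=\mathbb E|\psi'\rangle\langle\psi'|$ commutes with every unitary that fixes $|\psi\rangle$, and so $\rho=v|\psi\rangle\langle\psi|+(1-v)I/d$ for some $v$.

Take $|\psi\rangle=|0\rangle$. The noncentral chi-squared variable $|1+\delta_0|^2/\sigma^2$ is distributed as $\chi^2_{2+2J}$, where $J$ is Poisson with mean $\lambda=1/(2\sigma^2)$. The other components contribute an independent $\chi^2_{2d-2}$. Given $J$, the fidelity therefore has the distribution $\mathrm{Beta}(1+J,d-1)$, with mean $(1+J)/(d+J)$. Equating the mean fidelity with $v+(1-v)/d$ gives
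$$v=\mathbb E\frac J{J+d}=\lambda\,\mathbb E\frac1{J+1+d}. \tag{A.1}$$
Jensen's inequality, applied to each form, gives $\lambda/(\lambda+1+d)\le v\le\lambda/(\lambda+d)$. This is Eq. (11).

## APPENDIX B: THE RECONSTRUCTION FORMULA

A random mask $W=S^aZ$ satisfies $\mathbb E[W_{nm}\overline{W_{n'm'}}]=\delta_{nn'}\delta_{mm'}/d$. Thus, for every matrix $A$,
$$\mathbb E[\operatorname{Tr}(AW)W^\dagger]=\mathbb E[\operatorname{Tr}(AW^\dagger)W]=\frac Ad,\qquad \mathbb E[WAW^\dagger]=\mathbb E[W^\dagger AW]=\frac{\operatorname{Tr}A}dI. \tag{B.1}$$
The outcome probability is
$$p(x|U)=\sum_j\xi_{jj}\operatorname{Tr}\big(\langle j|E_x|j\rangle U_j\rho U_j^\dagger\big)+\operatorname{Tr}(B_xU_0\rho U_1^\dagger)+\operatorname{Tr}(B_x^\dagger U_1\rho U_0^\dagger). \tag{B.2}$$
In both kinds of shot, the distribution of the settings is invariant under $U_0\to e^{i\phi}U_0$. The last two terms therefore average to zero, and $\mathbb E\,p(x|U)=q_x$.

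Consider a signal shot and any fixed matrices $K_x$. When Eq. (B.2) is multiplied by $U_0^\dagger K_xU_1$, only the term containing $B_x$ survives the average over $\phi$. Averaging over $U_0$ and then over $U_1$ gives
$$\mathbb E[U_0^\dagger K_xU_1]=\frac1d\sum_x\rho\,\mathbb E[U_1^\dagger B_xK_xU_1]=\frac{\rho}{d^2}\sum_x\operatorname{Tr}(B_xK_x). \tag{B.3}$$
The choice $K_{k,s}=2sd|c_k\rangle\langle c_k|$ and $K_\varnothing=0$ yields $\mathbb EX=f\rho$.

In a reference shot, $U_0=\zeta S^bU_1$, where $b=a_0-a_1$ is uniform and independent of $U_1$. The average over $\zeta$ again selects the term containing $B_x$, and the average over $U_1$ replaces $U_1\rho U_1^\dagger$ by $I/d$. Since $\mathbb E_b[\omega^{kb}S^b]=|c_k\rangle\langle c_k|$,
$$\mathbb EY=\frac2d\sum_{k,s}s\operatorname{Tr}\big(B_{k,s}\,\mathbb E_b[\omega^{kb}S^b]\big)=f. \tag{B.4}$$

Finally, positivity of $\xi$ and $E_x$ gives
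$$|\langle c_k|B_x|c_k\rangle|\le\prod_{j=0,1}\big(\xi_{jj}\operatorname{Tr}\langle j|E_x|j\rangle\big)^{1/2}\le\frac{dq_x}2 .$$
Hence $|f|\le\eta$ in every shot, and $f_*\le\eta$.

## APPENDIX C: STATISTICAL ERROR

### Moments

Let $z$ be a vector of independent uniform phases. For any vector $u$ and integer $m\ge1$, the multinomial theorem gives
$$\mathbb E|u^\dagger z|^{2m}=\sum_{|\alpha|=m}\binom m\alpha^2\prod_n|u_n|^{2\alpha_n}\le m!\,\|u\|^{2m}.$$
Diagonalizing a matrix $R\ge0$ and using Minkowski's inequality, we obtain
$$\mathbb E(z^\dagger Rz)^m\le m!\,(\operatorname{Tr}R)^m=m!\,(\mathbb E\,z^\dagger Rz)^m. \tag{C.1}$$

Fix the history and the shifts of a signal shot. The operator $U$ is linear in $z=(z_0,z_1)$, and $\operatorname{Tr}[E_xU(\rho\otimes\xi)U^\dagger]\ge0$ for all complex $z$. So $p(x|U)$ is a positive semidefinite form in $z$, whatever the detector. By Eq. (C.1),
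$$\big(\mathbb E_z\,p(x|U)^2\big)^{1/2}\le\sqrt2\;\mathbb E_z\,p(x|U). \tag{C.2}$$

Let $\|O\|_2\le1$. By Eq. (6), $\operatorname{Tr}OX=2sg_k$, where $g_k=z_0^\dagger O_kz_1$ for a matrix $O_k$ with $\|O_k\|_2\le1$. Applying Eq. (C.1) first to $z_0$ and then to $z_1$ gives, for each fixed $k$,
$$\mathbb E_z|g_k|^{2m}\le m!\,\mathbb E\|O_kz_1\|^{2m}\le(m!)^2. \tag{C.3}$$
We combine Eqs. (C.2) and (C.3) by the Cauchy–Schwarz inequality and then average over the shifts:
$$\mathbb E|\operatorname{Tr}OX|^m=2^m\sum_{k,s}\mathbb E\big[p(k,s|U)\,|g_k|^m\big]\le\sqrt2\,2^m\,m!\,\eta. \tag{C.4}$$

### Concentration under drift

Let $w_t$ equal $2\operatorname{Tr}OX$ if shot $t$ is a signal shot, and zero otherwise. Let $w'_t$ equal $2Y$ if it is a reference shot, and zero otherwise. Then $\operatorname{Tr}O\hat\rho=\sum_tw_t/\sum_tw'_t$.

Write $\mathbb E_t$ for the mean given the history. By Eq. (8), $\mathbb E_tw_t=f_t\operatorname{Tr}O\rho$ and $\mathbb E_tw'_t=f_t$. Both variables have conditional $m$th absolute moments at most $4^mm!\,\eta$. For $w_t$ this follows from Eq. (C.4). For $w'_t$ it holds because $|w'_t|\le4$ and $w'_t=0$ without a click.

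Let $y_t$ be the real or imaginary part of either variable. For $|\lambda|\le1/8$,
$$\mathbb E_te^{\lambda y_t}\le1+\lambda\mathbb E_ty_t+\eta\sum_{m\ge2}(4|\lambda|)^m\le\exp\big(\lambda\mathbb E_ty_t+32\eta\lambda^2\big).$$
Conditioning successively gives $\mathbb E\exp[\lambda\sum_t(y_t-\mathbb E_ty_t)]\le e^{32N\eta\lambda^2}$. For $0<h\le\eta$, apply Markov's inequality with $\lambda=\pm h/(64\sqrt2\,\eta)$ to the real and imaginary parts, each at threshold $h/\sqrt2$. This gives
$$\Pr\Big[\Big|\frac1N\sum_t(w_t-\mathbb E_tw_t)\Big|>h\Big]\le4e^{-Nh^2/(256\eta)}, \tag{C.5}$$
and the same bound for $w'_t$.

Take $h=\epsilon f_*/3$. If both deviations are at most $h$, then $|\operatorname{Tr}O\rho|\le1$ implies
$$|\operatorname{Tr}O(\hat\rho-\rho)|\le\frac{2h}{f_*-h}\le\epsilon .$$
This proves Eq. (12).

### Trace distance

The unit sphere of $\mathbb C^d$ has a $1/4$-net with at most $9^{2d}$ points, and $\|A\|\le2\max|\langle u|A|u'\rangle|$ over pairs of net points [28]. Equation (12) and a union bound give
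$$\Pr[\|\hat\rho-\rho\|>\epsilon]\le8\cdot9^{4d}\,e^{-N_{\rm eff}\epsilon^2/9216}\qquad(0<\epsilon\le1).$$
Integrating the smaller of this bound and 1, we find
$$\mathbb E\min\{1,\|\hat\rho-\rho\|\}\le C\sqrt{d/N_{\rm eff}}. \tag{C.6}$$

If $\rho$ has rank at most $r$, the traceless matrix $\tilde\rho-\rho$ has at most $r$ negative eigenvalues. Hence $D\le r\|\tilde\rho-\rho\|\le2r\|\hat\rho-\rho\|$. Together with $D\le1$ and Eq. (C.6), this proves Eq. (13).

For Theorem 1, let $H=(\hat\rho+\hat\rho^\dagger)/2$, so that $\|H-\rho\|\le\|\hat\rho-\rho\|$. The largest eigenvalue of $H$ differs from the largest eigenvalue $\lambda_1$ of $\rho$ by at most $\|H-\rho\|$. Therefore
$$\Delta\sqrt{1-|\langle\psi|\tilde\psi\rangle|^2}\le\|(\lambda_1-\rho)\tilde\psi\|\le2\|\hat\rho-\rho\|.$$
The left side is $\Delta\,D(\psi,\tilde\psi)\le1$, so Eq. (10) follows from Eq. (C.6).

### Setting-dependent errors

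Equation (C.3) gives $\mathbb E|g_k|^m\le m!$, and so $\mathbb Ee^{|g_k|/2}\le2$. Jensen's inequality then gives $\mathbb E\max_k|g_k|\le2\ln(2d)$. A change of $\beta$ in total variation moves $\mathbb E\operatorname{Tr}OX$ by at most $2\beta\,\mathbb E\max_k|2g_k|\le8\beta\ln(2d)$. The bound for $Y$ follows from $|Y|\le2$.

## APPENDIX D: LEARNING THE DECODER

Put $n=N/2$, and omit outcomes with $q_x=0$, for which $B_x=0$. For families of matrices, define $\langle A,A'\rangle_q=\sum_xq_x\operatorname{Tr}A_x^\dagger A'_x$, with norm $\|\cdot\|_q$.

When Eq. (B.2) is multiplied by $U_0U_1^\dagger$, only its last term survives the average. Equation (B.1) and $\operatorname{Tr}\rho=1$ give
$$\mu_x:=\mathbb E[U_0U_1^\dagger\,|\,x]=\frac{B_x^\dagger}{d^2q_x},\qquad\|\mu\|_q^2=\frac\gamma{4d^2}. \tag{D.1}$$
This mean does not depend on the unknown state. Set $\varepsilon^2=d/(n\|\mu\|_q^2)=8d^3/(\gamma N)$.

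Suppose outcome $x$ occurs $n_x$ times in the first half. Since $\|U_0U_1^\dagger\|_2^2=d$,
$$\mathbb E\big[\|K_x-\mu_x\|_2^2\,\big|\,n_x\big]\le\frac{2d}{n_x+1},$$
including when $n_x=0$. For a binomial count, $\mathbb E(n_x+1)^{-1}\le1/(nq_x)$. Hence $\mathbb E\|K-\mu\|_q^2\le2n_{\rm o}d/n$. By Markov's inequality,
$$\|K-\mu\|_q\le\tfrac12\|\mu\|_q \tag{D.2}$$
holds except with probability at most $8n_{\rm o}\varepsilon^2$.

Fix $K$ satisfying Eq. (D.2). By Eq. (B.3), $\mathbb E\bar X=g\rho$ with $g=\langle\mu,K\rangle_q$. Moreover,
$$|g|\ge\tfrac12\|\mu\|_q^2,\qquad\|K\|_q\le\tfrac32\|\mu\|_q,\qquad\mathbb E\|\bar X-g\rho\|_2^2\le\|K\|_q^2/n.$$
Since $\|\cdot\|_1\le\sqrt d\,\|\cdot\|_2$, the variable $h=\|\bar X/g-\rho\|_1$ has mean at most $3\varepsilon$.

If $h\le1/2$, then
$$D(\rho,\tilde\rho)\le\|\bar X/\operatorname{Tr}\bar X-\rho\|_1\le\frac{2h}{1-h}\le4h.$$
If $h>1/2$, then $D\le1\le4h$ as well. Thus $\overline D\le12\varepsilon+8n_{\rm o}\varepsilon^2$, which implies Eq. (15).

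## APPENDIX E: FISHER INFORMATION AND LOWER BOUNDS

### A family of states

Let $r\le d/2$, and define $d\times r$ matrices $V_0,V$ and a state $\rho_\theta$ by
$$(V_0)_{nl}=\frac{e^{i\pi n(n+d)/d}\,\omega^{nl}}{\sqrt d},\qquad V_{nl}=(V_0)_{nl}\,e^{i\theta_{nl}},\qquad\rho_\theta=\frac{VV^\dagger}r. \tag{E.1}$$
The columns of $V_0$ are orthonormal. Each is $d$-periodic in $n$ and orthogonal to its nontrivial cyclic shifts. Its overlap with every $|c_k\rangle$ therefore has modulus $d^{-1/2}$.

Draw the $\theta_{nl}$ independently from the normal distribution with mean zero and variance $\tau^2$. It suffices to bound $\overline D$ averaged over $\theta$, and for this purpose we may fix the protocol's private randomness. The data then take finitely many values, with probabilities $P_\theta$ that are smooth in $\theta$. Wherever a probability vanishes, so does its gradient, and we omit such terms.

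Let $\mathcal I=\mathbb E\|\nabla_\theta\ln P_\theta\|^2$. The gradient is a sum of one term per shot, each with conditional mean zero. Consequently, even for adaptive protocols,
$$\mathcal I\le N\,\mathbb E_\theta\sup J,\qquad J=\sum_x\frac{\|\nabla p_x\|^2}{p_x}, \tag{E.2}$$
where the $p_x$ are single-shot probabilities and the supremum runs over the allowed settings.

**Lemma.** *If $\tau=1/(8b)$ and $b\ge4+\sqrt{\mathcal I/(dr)}$, then every Hermitian estimator $\tilde\rho$ of $\rho_\theta$ has $\overline D\ge1/(128b)$.*

*Proof.* Put $P=V_0V_0^\dagger$, $Q=I-P$, $G=V-V_0$ and $A_{nl}=i\theta_{nl}(V_0)_{nl}$. Then
$$rQ\rho_\theta V_0=QA+Q(G-A)+QGG^\dagger V_0 .$$
The last term has mean trace norm at most $\mathbb E\|G\|_2^2\le r\tau^2$. Since $|(G-A)_{nl}|\le\theta_{nl}^2/(2\sqrt d)$, the middle term has mean trace norm at most $(r\,\mathbb E\|G-A\|_2^2)^{1/2}\le r\tau^2$.

For Hermitian $H$, we have $2\|QHP\|_1=\frac12\|H-(P-Q)H(P-Q)\|_1\le\|H\|_1$. Thus $\tilde A=rQ\tilde\rho V_0$ satisfies
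$$\mathbb E\|\tilde A-QA\|_1\le r\overline D+2r\tau^2. \tag{E.3}$$

The Gaussian second and fourth moments give
$$\mathbb E\|QA\|_2^2=\frac{r(d-r)}d\tau^2\ge\frac{r\tau^2}2,\qquad\mathbb E\|QA\|_4^4\le\mathbb E\|A\|_4^4=\frac{r(d+r+1)}d\tau^4\le2r\tau^4 .$$
By Hölder's inequality,
$$\mathbb E\|QA\|_1\ge\frac{(\mathbb E\|QA\|_2^2)^{3/2}}{(\mathbb E\|QA\|_4^4)^{1/2}}\ge\frac{r\tau}4. \tag{E.4}$$

Let $T$ be the partial isometry in the polar decomposition of $\tilde A$. It satisfies $QT=T$, $\|T\|\le1$ and $\operatorname{Tr}T^\dagger\tilde A=\|\tilde A\|_1$. Hence
$$\operatorname{Re}\operatorname{Tr}T^\dagger A\ge\|QA\|_1-2\|\tilde A-QA\|_1. \tag{E.5}$$
The left side equals $h\cdot\theta$, where $h$ depends only on the data and $\|h\|^2\le\|T\|_2^2/d\le r/d$. Gaussian integration by parts gives
$$\mathbb E[h\cdot\theta]=\tau^2\,\mathbb E[h\cdot\nabla\ln P_\theta]\le\tau^2\sqrt{r\mathcal I/d}. \tag{E.6}$$
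Combining Eqs. (E.3)–(E.6) yields
$$2\overline D\ge\frac\tau4-\tau^2\Big(4+\sqrt{\mathcal I/(dr)}\Big)\ge\frac\tau8. \qquad\square$$

We also need a gradient bound. For Hermitian $M$, the derivative of $\operatorname{Tr}M\rho_\theta$ with respect to $\theta_{nl}$ is $\frac2r\operatorname{Re}[\,iV_{nl}\overline{(MV)_{nl}}\,]$. Therefore
$$\|\nabla\operatorname{Tr}M\rho_\theta\|^2\le\frac4{dr^2}\|MV\|_2^2. \tag{E.7}$$

### For arbitrary interactions

Put $\nu=f_*/\eta$ and $u=\nu v$. The no-click probability does not depend on $\theta$. For $|x\rangle=|c_k\rangle|s\rangle$, the operators
$$M_x=\operatorname{Tr}_{\rm probe}\big[(I\otimes\xi)\,U^\dagger|x\rangle\langle x|U\big]$$
form a POVM on the system. Their traces $w_x$ satisfy $w_x\le1$ and $\sum_xw_x=d$. Write $\operatorname{Tr}M_x\rho_\theta=w_xy_x$. Then
$$p_x=\eta\Big[uw_xy_x+\nu(1-v)\frac{w_x}d+\frac{1-\nu}{2d}\Big]\ge\frac{\eta w_x}2\Big[uy_x+\frac{1-u}d\Big].$$
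Since $M_x^2\le w_xM_x$, Eq. (E.7) gives $\|\nabla p_x\|^2\le4\eta^2u^2w_x^2y_x/(dr)$. Hence
$$J\le\frac{8\eta u^2}r\sum_x\frac{w_x}d\,\frac{y_x}{uy_x+(1-u)/d}\le\frac{8\eta u^2}r. \tag{E.8}$$
The last step is Jensen's inequality: the fraction is concave in $y_x$, and $y_x$ has mean $1/d$ under the weights $w_x/d$. Thus $\mathcal I/(dr)\le8v^2N_{\rm eff}/(dr^2)$, and the lemma gives Eq. (17).

### For C1 and C2

The Fourier transform exchanges the two configurations, so we treat C2. With $\Pi=|c_k\rangle\langle c_k|$, a coupling of any strength acts as
$$|\psi\rangle\mapsto(I-\Pi)|\psi\rangle|e_0\rangle+\Pi|\psi\rangle|e_1\rangle$$
for some unit probe vectors $e_0,e_1$. The interaction of Ref. [12] is the case $|e_j\rangle=|j\rangle$, with half of the shots lost. Losing or discarding outcomes cannot improve the best estimator.

Let $\Gamma_{kl}=\sum_m\langle c_k|m\rangle V_{ml}$ and $\Gamma_*=\max_{k,l}|\Gamma_{kl}|$. For a probe basis $\{|\varphi_j\rangle\}$, put $\alpha_j=\langle\varphi_j|e_0\rangle$ and $\beta_j=\langle\varphi_j|e_1\rangle-\alpha_j$, so that $\sum_j|\beta_j|^2\le4$. Outcome $(n,j)$ has probability $p=r^{-1}\sum_l|a_l|^2$, where
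$$a_l=\alpha_j(V_0)_{nl}+\beta_j\langle n|c_k\rangle\,\Gamma_{kl}\,e^{-i\theta_{nl}} .$$
Here we have removed an overall phase $e^{i\theta_{nl}}$ from each amplitude.

The amplitude $a_l$ depends only on column $l$ of $\theta$, and
$$\|\nabla a_l\|^2=\frac{|\beta_j|^2}d\sum_m\big|\langle c_k|m\rangle V_{ml}-\delta_{mn}\Gamma_{kl}\big|^2\le\frac{2|\beta_j|^2}d\Big(\frac1d+\Gamma_*^2\Big).$$
It follows that $\|\nabla p\|^2\le4r^{-2}\sum_l|a_l|^2\|\nabla a_l\|^2\le(4p/r)\max_l\|\nabla a_l\|^2$. Summing over $n$ and $j$, we obtain
$$J\le\frac{32}r\Big(\frac1d+\Gamma_*^2\Big). \tag{E.9}$$

It remains to bound $\Gamma_*$. We have $|\mathbb E\Gamma_{kl}|=e^{-\tau^2/2}d^{-1/2}$, and the real and imaginary parts of $\Gamma_{kl}$ are $d^{-1/2}$-Lipschitz in $\theta$. Gaussian concentration [29] states that an $\ell$-Lipschitz function of $\theta$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2\ell^2\tau^2)}$. A union bound over the $dr\le d^2/2$ pairs gives
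$$\Pr\big[\max_{k,l}|\Gamma_{kl}-\mathbb E\Gamma_{kl}|^2>y\big]\le2d^2e^{-dy/(4\tau^2)}.$$
The mean of this maximum is therefore at most $4\tau^2L/d$, and $\mathbb E\Gamma_*^2\le(2+8\tau^2L)/d$.

Choose $b=4+\sqrt L+19\sqrt N/(dr)$ and $\tau=1/(8b)$. Then $\tau^2L\le1$, so $\mathcal I\le352N/(dr)$. Since $\sqrt{352}<19$, the lemma applies and gives Eq. (18).

### For conventional QST

Take $r=\lfloor d/2\rfloor$ and $\rho=\frac12(\rho_\theta+I/d)$. An estimate $\tilde\rho$ of $\rho$ gives the Hermitian estimate $2\tilde\rho-I/d$ of $\rho_\theta$, with twice the error. For any unitary setting, $p_k\ge\operatorname{Tr}F_k/(2d)$. Equation (E.7) gives $\|\nabla p_k\|^2\le\|V\|^2\operatorname{Tr}F_k^2/(dr^2)$. Hence
$$J\le2d\gamma_F\|V\|^2/r^2. \tag{E.10}$$

A real $d\times r$ matrix with independent, centered entries bounded by 2 has norm at most $C(\sqrt d+\sqrt r+t)$, except with probability $2e^{-t^2}$ [28, Theorem 4.4.5]. We apply this to the real and imaginary parts of $\sqrt d\,(V-\mathbb EV)$. Since $\|\mathbb EV\|\le1$, we obtain $\mathbb E\|V\|^2\le C$ for every $\tau$. Thus $\mathcal I/(dr)\le C\gamma_FN/d^3$, and the lemma gives Eq. (19).
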